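\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathcal{C}[0,1]}
\newcommand{\Do}{\mathcal{D}[0,1]}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\deq}{\stackrel{d}{=}}

\title{On the limit theorem of the functional contraction method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Neininger and Sulzbach on weak convergence of recursively decomposable processes in $\Co$ and $\Do$. Its main step is an inequality that compares the moduli of continuity of two processes on a finite grid in terms of their Zolotarev distance. The inequality comes from one test function, a smooth maximum, and lets the sequence inherit tightness from its limit. The proof covers Zolotarev metrics of every order $s>0$ and limits with jumps.
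\end{abstract}

\section{Introduction}\label{secintro}

Many processes attached to random trees and recursive algorithms satisfy, once normalized, a recurrence
\begin{equation}\label{rec}
X_n\deq\sum_{r=1}^K A_r^{(n)}X^{(r)}_{I_r^{(n)}}+b^{(n)},\qquad n\ge n_0 .
\end{equation}
Here $K,n_0\ge1$ are fixed, $X_n$ and $b^{(n)}$ are random functions on $[0,1]$, the $A_r^{(n)}$ are random linear operators, and the $I_r^{(n)}$ are random indices in $\{0,\dots,n\}$. The sequences $(X_j^{(r)})_{j\ge0}$, $r=1,\dots,K$, are copies of $(X_j)_{j\ge0}$, independent of each other and of the vector of all coefficients and indices. If the coefficients converge, a limit of $X_n$ should solve
\begin{equation}\label{fix}
X\deq\sum_{r=1}^K A_rX^{(r)}+b,
\end{equation}
where $X^{(1)},\dots,X^{(K)}$ are copies of $X$, independent of each other and of $(A_1,\dots,A_K,b)$.

The contraction method proves such limit laws by estimating the distance between $X_n$ and $X$ recursively in a probability metric. It goes back to R\"osler \cite{Ro91} and Rachev and R\"uschendorf \cite{RaRu95}. General theorems based on the Zolotarev metrics $\zeta_s$ were obtained by Neininger and R\"uschendorf \cite{NeRu04} in $\R^d$ and by Drmota, Janson and Neininger \cite{DrJaNe08} in Hilbert spaces. Neininger and Sulzbach \cite{NeSu15} treated $\Co$ with the uniform topology and $\Do$ with the Skorokhod topology. Their main result, \cite[Theorem~22]{NeSu15}, underlies the analysis of partial match queries in \cite{BrNeSu13}. It is restated as Theorem~\ref{teomain} below, and our purpose is to give it a simpler proof.

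The main difficulty is that $\zeta_s$-convergence does not imply weak convergence in these spaces. In \cite{NeSu15} this is overcome by a technique of Barbour \cite{Ba90}. Indicators of finite intersections of balls are approximated from above and from below by smooth functions built from $L_p$-norms with $p\to\infty$. The construction is then modified to admit a deterministic perturbation of the paths, and a further argument is needed to use uniform balls in the Skorokhod space. Barbour, Ross and Zheng \cite{BaRoZh} give another way from smooth test functions to weak convergence, for continuous limits, but it takes a tightness estimate as an input.

We show that tightness follows directly from the bound on $\zeta_s$. On a grid of $N$ points, the modulus in the classical tightness criterion is a maximum of at most $N^3$ simple functions. A single smooth maximum therefore compares the moduli of $X_n$ and $X$, at the price of a power of $\log N$. This replaces Lemmas~15--17 and the proofs of Theorem~9 and Corollary~10 in \cite{NeSu15}. The smooth maximum itself is a standard tool for comparing maxima of random variables. We take it, and the form of its derivative bounds, from Chatterjee \cite{Ch05}; see Chernozhukov, Chetverikov and Kato \cite{ChChKa14} for its use on discretized suprema.

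For the recursive estimate of $\zeta_s(X_n,X)$ we keep the accompanying sequence of \cite{NeRu04,NeSu15}. The longest part of this step in \cite{NeSu15} is the proof of Lemma~18, where moments are matched by expanding multilinear forms. We obtain the required matching from the triangle inequality for $\zeta_s$.

Section~\ref{seczolo} treats the Zolotarev metric and weak convergence. Section~\ref{seccm} treats the recurrence and ends with the main theorem. Apart from calculus and basic probability, we use only a textbook criterion for weak convergence \cite{Bi99}, which is stated in Section~\ref{secweak}.

\section{The Zolotarev metric}\label{seczolo}

Throughout, $B$ is $\Co$ or $\Do$. Convergence in distribution refers to the uniform topology in the first case and to the Skorokhod topology in the second. In both cases the Borel $\sigma$-algebra is generated by the evaluations, and the vector space operations, the supremum norm $\|\cdot\|$ and the map $(x,t)\mapsto x(t)$ are measurable. Derivatives and operator norms always refer to $\|\cdot\|$.

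Fix $s>0$ and write $s=m+\alpha$ with an integer $m\ge0$ and $0<\alpha\le1$. For a random element $U$ of $B$ put $\|U\|_s=(\E\|U\|^s)^{1\wedge(1/s)}$. This quantity satisfies the triangle inequality.

\subsection{Definition and basic properties}

The facts in this subsection are known, see \cite{Zo76,DrJaNe08,NeSu15}; we include their proofs. For an $m$ times Fr\'echet differentiable real function $f$ on $B$ or on $\R$, let
\[
[f]=\sup_{x\ne y}\frac{\|D^mf(x)-D^mf(y)\|}{\|x-y\|^\alpha},\qquad D^0f=f .
\]
If $[f]\le1$ and $p$ is the Taylor polynomial of $f$ at $0$ of order $m$, repeated use of the mean value theorem gives
\begin{equation}\label{taylor}
\|D^k(f-p)(x)\|\le\|x\|^{s-k},\qquad 0\le k\le m .
\end{equation}
In particular $f(x)=O(1+\|x\|^s)$. So whenever $\|U\|_s,\|V\|_s<\infty$, as we assume for all arguments of $\zeta_s$, we can define
\[
\zeta_s(U,V)=\sup\bigl\{|\E f(U)-\E f(V)| : f\colon B\to\R\text{ measurable},\ [f]\le1\bigr\}\in[0,\infty].
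\]
The triangle inequality holds for $\zeta_s$ whether or not its values are finite.

Let $a$ be a measurable bounded linear map from $B$ to $B$ or to $\R$, and let $z$ be a point and $f$ a measurable function on the target space. The chain rule gives $[f(a\,\cdot+z)]\le\|a\|_\op^s[f]$. Hence, if $[f]$ and $\zeta_s(U,V)$ are finite,
\begin{equation}\label{ideal}
|\E f(aU+z)-\E f(aV+z)|\le[f]\,\|a\|_\op^s\,\zeta_s(U,V).
\end{equation}

We say that $U$ and $V$ have \emph{matching moments} if $\E M(U,\dots,U)=\E M(V,\dots,V)$ for all measurable bounded $k$-linear forms $M$ on $B$ with $1\le k\le m$.

\begin{lem}\label{lemfinite}
The distance $\zeta_s(U,V)$ is finite if and only if $U$ and $V$ have matching moments. In that case, for any coupling of $U$ and $V$,
\[
\zeta_s(U,V)\le(\|U\|_s+\|V\|_s)^{(s-1)\vee0}\,\|U-V\|_s .
\]
\end{lem}

\begin{proof}
For $s\le1$ there are no moments to match, and $[f]\le1$ gives $|f(U)-f(V)|\le\|U-V\|^s$. Let $s>1$. For $M$ as above, every multiple $f$ of $x\mapsto M(x,\dots,x)$ has $[f]=0$. So a finite distance forces the moments to match.

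Conversely, suppose that they match, and let $f$ be measurable with $[f]\le1$. The forms $D^kf(0)$ are measurable, being iterated limits of difference quotients. Thus $\E p(U)=\E p(V)$ for the Taylor polynomial $p$. By \eqref{taylor} with $k=1$,
\[
|(f-p)(U)-(f-p)(V)|\le(\|U\|+\|V\|)^{s-1}\|U-V\| .
\]
Take expectations and apply H\"older's inequality.
\end{proof}

\begin{prop}\label{propfdd}
Let $\zeta_s(X_n,X)\to0$. Then $\ell(X_n)\dto\ell(X)$ for every measurable bounded linear form $\ell$ on $B$. In particular, the finite-dimensional distributions converge. If $Z$ takes values in $[0,1]$ and is independent of $(X_n)$ and $X$, then
\[
X_n(Z)\dto X(Z),\qquad \E|X_n(Z)|^s\to\E|X(Z)|^s .
\]
\end{prop}

\begin{proof}
Let $\psi(u)$ be $\cos(\theta u)$, $\sin(\theta u)$ or $|u|^s$, where $\theta\in\R$. Then $[\psi]<\infty$, and by \eqref{ideal}
\[
|\E\psi(\ell(X_n))-\E\psi(\ell(X))|\le[\psi]\,\|\ell\|_\op^s\,\zeta_s(X_n,X)\to0 .
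\]
L\'evy's continuity theorem and the Cram\'er--Wold device give the first two claims. For $\ell(x)=x(t)$ the bound does not depend on $t$. Integrating it against the law of $Z$ gives the rest.
\end{proof}

\subsection{Weak convergence on $\Co$ and $\Do$}\label{secweak}

For $\rho>0$, let $B_\rho$ be the set of $y\in B$ for which $[0,1]$ can be cut into intervals of length at least $\rho$, called \emph{pieces}, such that $y$ is linear on each piece (if $B=\Co$) or constant on each piece (if $B=\Do$). The pieces have the form $[u,v)$, except for the last one, which is closed. These are the sets $\mathcal C_\rho[0,1]$ and $\mathcal D_\rho[0,1]$ of \cite{NeSu15}.

\begin{teo}\label{teoweak}
Let $X$ and $X_n=Y_n+h_n$ be random elements of $B$, where the deterministic functions $h_n\in B$ converge uniformly to some $h\in\Co$. Suppose that, for a positive sequence $(r_n)$,
\begin{equation}\label{hyp}
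\Prob(Y_n\notin B_{r_n})\to0,\qquad \zeta_s(X_n,X)\to0,\qquad \zeta_s(X_n,X)\log^m(1/r_n)\to0 .
\end{equation}
Then $X_n\dto X$ in $B$.
\end{teo}

To treat both spaces together, put $q=1$ for $\Co$ and $q=2$ for $\Do$. For nonempty $G\subseteq[0,1]$ and $\delta>0$ define
\begin{align*}
T(G,\delta)&=\{(t_0,\dots,t_q)\in G^{q+1}: t_0\le\dots\le t_q\le t_0+\delta\},\\
w_G(x,\delta)&=\sup_{\mathbf t\in T(G,\delta)}\ \min_{1\le i\le q}|x(t_i)-x(t_{i-1})|,
\end{align*}
and let $w=w_{[0,1]}$. For $q=1$ this is the modulus of continuity, and for $q=2$ it is the modulus $w''$ of \cite[Section~12]{Bi99}. In both cases $w(x,\delta)\to0$ as $\delta\downarrow0$ for every $x\in B$. We use the following classical result.

\medskip
\noindent\textbf{Criterion} (\cite[Theorems 7.5 and 13.3]{Bi99})\textbf{.}
\emph{Let $X_n,X$ be random elements of $B$. Suppose that the finite-dimensional distributions of $X_n$ converge to those of $X$, that $X(1-)=X(1)$ almost surely, and that}
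\begin{equation}\label{tight}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Prob\bigl(w(X_n,\delta)\ge\varepsilon\bigr)=0\qquad\text{for all }\varepsilon>0 .
\end{equation}
\emph{Then $X_n\dto X$ in $B$.}
\medskip

The next lemma is the main step.

\begin{lem}\label{lemmax}
Let $\zeta_s(U,V)<\infty$, let $G\subseteq[0,1]$ be finite and nonempty, and let $\varepsilon,\delta>0$ and $\beta\ge1$. Then
\[
\Prob\bigl(w_G(U,\delta)\ge2\varepsilon\bigr)\le\Prob\bigl(w_G(V,\delta)\ge\varepsilon\bigr)+\frac{3\log|G|}{\beta}+C\beta^m\zeta_s(U,V),
\]
where $C$ depends only on $\varepsilon$ and $s$.
\end{lem}

\begin{proof}
Fix a smooth function $\varphi\colon\R\to[0,1]$ with $\varphi(u)=0$ for $|u|\le\varepsilon$ and $\varphi(u)=1$ for $|u|\ge2\varepsilon$. With $T=T(G,\delta)$, define measurable functions on $B$ by
\[
g_{\mathbf t}(x)=\prod_{i=1}^q\varphi\bigl(x(t_i)-x(t_{i-1})\bigr),\qquad
S=\frac1{|T|}\sum_{\mathbf t\in T}e^{\beta g_{\mathbf t}},\qquad
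F=\frac1\beta\log S .
\]
We have $\max_{\mathbf t}g_{\mathbf t}-\beta^{-1}\log|T|\le F\le\max_{\mathbf t}g_{\mathbf t}$ and $|T|\le|G|^3$, so
\[
\ind_{\{w_G(x,\delta)\ge2\varepsilon\}}-\frac{3\log|G|}\beta\le F(x)\le\ind_{\{w_G(x,\delta)\ge\varepsilon\}} .
\]
It therefore suffices to show that $[F]\le C\beta^m$.

Let $1\le k\le m+1$, and let $C$ denote constants depending only on $\varepsilon$ and $s$. Increments are linear forms of norm at most $2$, so $\|D^kg_{\mathbf t}\|\le C$. As $\beta\ge1$, the chain rule gives $\|D^ke^{\beta g_{\mathbf t}}\|\le C\beta^ke^{\beta g_{\mathbf t}}$ at every point. Averaging over $\mathbf t$ gives $\|D^kS\|\le C\beta^kS$. Now $D^k\log S$ is a linear combination, depending only on $k$, of products of forms $D^{k_j}S/S$ with $\sum_jk_j=k$. Hence
\begin{equation}\label{deriv}
\|D^kF\|\le C\beta^{k-1},\qquad 1\le k\le m+1 .
\end{equation}
Since also $0\le F\le1$, both $D^mF$ and $D^{m+1}F$ are bounded by $C\beta^m$. Thus
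\[
\|D^mF(x)-D^mF(y)\|\le2C\beta^m\min(1,\|x-y\|)\le2C\beta^m\|x-y\|^\alpha .\qedhere
\]
\end{proof}

For paths in $B_\rho$, a grid of about $2/\rho$ points controls the full modulus.

\begin{lem}\label{lemgrid}
Let $0<\rho\le\delta$, $N=\lceil2/\rho\rceil$ and $G=\{0,1/N,\dots,1\}$. Then $w(y,\delta)\le2w_G(y,2\delta)$ for all $y\in B_\rho$.
\end{lem}

\begin{proof}
Let $B=\Co$. Each piece contains an interval of length $\rho\le\delta$, so all slopes of $y$ are at most $w(y,\delta)/\rho$ in absolute value. Rounding a point to the nearest grid point moves it by at most $\rho/4$, and so changes the value of $y$ by at most $w(y,\delta)/4$. Hence $w(y,\delta)\le w_G(y,2\delta)+w(y,\delta)/2$.

Let $B=\Do$. We need only consider triples $t_0\le t_1\le t_2\le t_0+\delta$ for which both increments are nonzero. These points lie in three different pieces. Move each of them by at most $1/N\le\delta/2$ to a grid point in its own piece. This preserves their order and the values of $y$, so $w(y,\delta)\le w_G(y,2\delta)$.
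\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoweak}]
We check the criterion. The finite-dimensional distributions converge by Proposition~\ref{propfdd}. The same proposition applies to $\ell(x)=x(1)-x(1-)$. On the event $\{Y_n\in B_{r_n}\}$ we have $\ell(X_n)=\ell(h_n)$, and $\ell(h_n)\to\ell(h)=0$. Hence $\ell(X)=0$ almost surely.

It remains to prove \eqref{tight}. We may assume that $r_n\to0$, since replacing $r_n$ by $\min\{r_n,\zeta_s(X_n,X)+1/n\}$ preserves \eqref{hyp}. Let $G_n$ be the grid of Lemma~\ref{lemgrid} for $\rho=r_n$, so that $\log|G_n|\sim\log(1/r_n)$.

Write $\omega(x,\delta)=\sup_{|t-u|\le\delta}|x(t)-x(u)|$. Adding $h_n$ to a path changes any $w_G(\cdot,\delta)$ by at most $\omega(h_n,\delta)$. Fix $\varepsilon>0$, and let $\delta$ be so small that $3\omega(h,2\delta)<\varepsilon$. For large $n$, on the event $\{Y_n\in B_{r_n}\}$, Lemma~\ref{lemgrid} applied to $Y_n$ gives
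\[
w(X_n,\delta)\le2w_{G_n}(X_n,2\delta)+3\omega(h_n,2\delta)\le2w_{G_n}(X_n,2\delta)+\varepsilon .
\]
Lemma~\ref{lemmax} with $\beta=\lambda\log|G_n|$, where $\lambda\ge1$, now yields
\[
\Prob\bigl(w(X_n,\delta)\ge5\varepsilon\bigr)\le\Prob(Y_n\notin B_{r_n})+\Prob\bigl(w(X,2\delta)\ge\varepsilon\bigr)+\frac3\lambda+C(\lambda\log|G_n|)^m\zeta_s(X_n,X).
\]
Let $n\to\infty$, using \eqref{hyp}, then $\lambda\to\infty$, and finally $\delta\downarrow0$. This proves \eqref{tight}.
\end{proof}

\section{The contraction method}\label{seccm}

Let $(X_n)_{n\ge0}$ be random elements of $B$ satisfying \eqref{rec}. As in \cite{NeSu15}, a \emph{random operator} $A$ takes values in the bounded linear operators on $B$ that are continuous for the topology of $B$, and $\|A\|_\op$ and all $(Ax)(t)$ are random variables. By continuity and separability, $Ax$ is then jointly measurable in $x$ and the sample point. Put $\|A\|_s=(\E\|A\|_\op^s)^{1\wedge(1/s)}$. The conditions of \cite{NeSu15} are as follows.

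\begin{itemize}
\item[(C1)] The quantities $\|X_j\|_s$ for $j<n_0$, and all $\|A_r^{(n)}\|_s$ and $\|b^{(n)}\|_s$, are finite. For some random operators $A_1,\dots,A_K$ and some random element $b$ of $B$,
\[
\gamma(n):=\|b^{(n)}-b\|_s+\sum_{r=1}^K\Bigl(\|A_r^{(n)}-A_r\|_s+\bigl\|\ind_{\{I_r^{(n)}\le n_0\}}A_r^{(n)}\bigr\|_s\Bigr)\to0 .
\]
Moreover, for every $r$ and every fixed $k$,
\begin{equation}\label{small}
\E\Bigl[\ind_{\{I_r^{(n)}\le k\text{ or }I_r^{(n)}=n\}}\|A_r^{(n)}\|_\op^s\Bigr]\to0 .
\end{equation}
\item[(C2)] $L:=\sum_{r=1}^K\E\|A_r\|_\op^s<1$.
\item[(C3)] Equation \eqref{fix} has a solution $X$ in $B$ with $\|X\|_s<\infty$ such that, for all $n\ge n_0$, $\|X_n\|_s$ is finite and $X_n$ and $X$ have matching moments.
\item[(C4)] There is a positive sequence $R(n)\downarrow0$ with $\gamma(n)=O(R(n))$ and
\[
\limsup_{n\to\infty}\sum_{r=1}^K\E\biggl[\|A_r^{(n)}\|_\op^s\frac{R(I_r^{(n)})}{R(n)}\biggr]<1 .
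\]
\item[(C5)] One can write $X_n=Y_n+h_n$, where $h_n\in B$ converges uniformly to some $h\in\Co$ and $\Prob(Y_n\notin B_{r_n})\to0$ for a positive sequence $(r_n)$.
\end{itemize}

Under (C3), put $d(n)=\zeta_s(X_n,X)$ for $n\ge n_0$ and $d(n)=0$ for $n<n_0$. These numbers are finite by Lemma~\ref{lemfinite}.

\begin{lem}\label{lemrec}
Under \textup{(C1)} and \textup{(C3)}, as $n\to\infty$,
\begin{equation}\label{drec}
d(n)\le\sum_{r=1}^K\E\bigl[\|A_r^{(n)}\|_\op^s\,d(I_r^{(n)})\bigr]+O(\gamma(n)).
\end{equation}
\end{lem}

\begin{proof}
Let $n\ge n_0$. Take the sequences $(X_j^{(r)})_{j\ge0}$ and the copies $X^{(r)}$ of $X$ independent of each other and of all coefficients and indices in \eqref{rec} and \eqref{fix}. Let $Z_r=X^{(r)}_{I_r^{(n)}}$ if $I_r^{(n)}<n_0$, and $Z_r=X^{(r)}$ otherwise. Put
\[
Q_n=\sum_{r=1}^KA_r^{(n)}Z_r+b^{(n)},\qquad Q=\sum_{r=1}^KA_rX^{(r)}+b\deq X .
\]
Pass from the right-hand side of \eqref{rec} to $Q_n$ by replacing $X^{(r)}_{I_r^{(n)}}$ with $Z_r$, for one $r$ at a time. All sums that occur have finite $s$th moments, by independence. In step $r$, condition on the coefficients, the indices and the other summands. By \eqref{ideal}, the conditional expectation of a measurable $f$ with $[f]\le1$ changes by at most $\|A_r^{(n)}\|_\op^s\,d(I_r^{(n)})$. Therefore
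\begin{equation}\label{swap}
\zeta_s(X_n,Q_n)\le\sum_{r=1}^K\E\bigl[\|A_r^{(n)}\|_\op^s\,d(I_r^{(n)})\bigr]<\infty .
\end{equation}
It follows that $\zeta_s(Q_n,Q)\le\zeta_s(Q_n,X_n)+d(n)<\infty$, so the bound in Lemma~\ref{lemfinite} applies to $Q_n$ and $Q$. We have
\[
Q_n-Q=b^{(n)}-b+\sum_{r=1}^K(A_r^{(n)}-A_r)X^{(r)}+\sum_{r=1}^K\sum_{j<n_0}\ind_{\{I_r^{(n)}=j\}}A_r^{(n)}\bigl(X_j^{(r)}-X^{(r)}\bigr).
\]
By independence, $\|Q_n-Q\|_s=O(\gamma(n))$, and in particular $\|Q_n\|_s=O(1)$. Lemma~\ref{lemfinite} gives $\zeta_s(Q_n,Q)=O(\gamma(n))$. Adding this to \eqref{swap} proves \eqref{drec}.
\end{proof}

The inequality \eqref{drec} is solved by the usual argument, as in \cite{NeRu04,NeSu15}.

\begin{prop}\label{propconv}
Under \textup{(C1)--(C3)} we have $d(n)\to0$. If \textup{(C4)} also holds, then $d(n)=O(R(n))$.
\end{prop}

\begin{proof}
First assume (C4) and put $u_n=d(n)/R(n)$. By \eqref{drec}, there are $\theta\in(0,1)$, $C$ and $n_1$ such that
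\[
u_n\le\theta\max_{j\le n}u_j+C,\qquad n\ge n_1 .
\]
Whenever $n\ge n_1$ and $u_n=\max_{j\le n}u_j$, this gives $u_n\le C/(1-\theta)$. So $(u_n)$ is bounded.

Now assume only (C1)--(C3). Since $\sum_r\E\|A_r^{(n)}\|_\op^s\to L<1$, the same argument with $R\equiv1$ shows that $d$ is bounded. Then \eqref{drec} and \eqref{small} give $\limsup_nd(n)\le L\sup_{j>k}d(j)$ for every $k$. Letting $k\to\infty$ we obtain $\limsup_nd(n)\le L\limsup_nd(n)$, so $d(n)\to0$.
\end{proof}

We arrive at the main theorem.

\begin{teo}[{Neininger and Sulzbach \cite[Theorem~22]{NeSu15}}]\label{teomain}
Let $B$ be $\Co$ or $\Do$, let $s>0$ and $m=\lceil s\rceil-1$. Suppose that random elements $X_n$ of $B$ satisfy \eqref{rec} and \textup{(C1)--(C3)}, and let $X$ be as in \textup{(C3)}.
\begin{itemize}
\item[\textup{(a)}] For every $t\in[0,1]$, $X_n(t)\dto X(t)$ and $\E|X_n(t)|^s\to\E|X(t)|^s$.
\item[\textup{(b)}] For every random variable $Z$ in $[0,1]$ independent of $(X_n)$ and $X$, $X_n(Z)\dto X(Z)$ and $\E|X_n(Z)|^s\to\E|X(Z)|^s$.
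\item[\textup{(c)}] If \textup{(C4)} and \textup{(C5)} also hold, with $R(n)\log^m(1/r_n)\to0$, then $X_n\dto X$ in $B$.
\end{itemize}
\end{teo}

\begin{proof}
Proposition~\ref{propconv} gives $\zeta_s(X_n,X)\to0$. So (b) follows from Proposition~\ref{propfdd}, and (a) is the case of constant $Z$. In (c), Proposition~\ref{propconv} gives $\zeta_s(X_n,X)=O(R(n))$, and Theorem~\ref{teoweak} applies.
\end{proof}

\begin{rem}
In \cite{NeSu15}, part (c) is deduced from Corollary~10 of that paper, which assumes that $s\le3$ and that $X$ has continuous paths. Neither restriction appears in the statement of the theorem, and the proof above uses neither.
\end{rem}

\begin{rem}
For $s>1$, the bounds \eqref{deriv} give
\[
\|D^mF(x)-D^mF(y)\|\le2C\beta^{m-1}\min(1,\beta\|x-y\|)\le2C\beta^{s-1}\|x-y\|^\alpha .
\]
Hence the exponent $m$ in Lemma~\ref{lemmax}, in \eqref{hyp} and in Theorem~\ref{teomain}(c) can be replaced by $s-1$, with no other change to the proofs. This weakens the rate condition when $s$ is not an integer.
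\end{rem}

\end{document}
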